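\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\zh}{\widehat{\mathbb Z}}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
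\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ht}{Ht}

\title[Maximal Galois Action for All Abelian Covers]{Curves with Maximal Galois Action on the Jacobians of All Their Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in each of the standard families of hyperelliptic curves over a number field, a density-$1$ set of members has the following property: for every abelian \'etale cover, the adelic Galois image attached to the Jacobian of the cover has finite index in the generic image. The same is true in any rational family of curves with big monodromy. We deduce this from an open image theorem for a single curve. If its Jacobian has open adelic image, then the Prym varieties of all but finitely many of its cyclic \'etale covers have the largest possible monodromy groups, and these groups are independent.
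\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $C$ be a smooth projective geometrically connected curve of genus $g\ge2$ over a number field $K$, with Jacobian $J$. The torsion points of $J$ carry a representation
\[
\rho_J\colon G_K\to\GSp_{2g}(\zh).
\]
Landesman, Swaminathan, Tao, and Xu proved in \cite{LSTX19} that in a rational family with big monodromy, a density-$1$ set of members has Galois image as large as the family permits. In \cite{LSTX20} they computed this image for four standard families of hyperelliptic curves, and they exhibited curves of genus $2$ and $3$ that attain it.

The representation $\rho_J$ is the first layer of the action of $G_K$ on the geometric fundamental group of $C$. The second layer of the derived series is made up of the Tate modules of the Jacobians of all abelian \'etale covers of $C$. It is natural to ask whether the Galois action on this layer is also as large as possible for most curves.

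Much is known when $C$ varies in a family. Looijenga \cite{Loo} determined the geometric monodromy of abelian covers, and there are further results by Landesman, Litt, and Sawin \cite{LLS} and by Rains \cite{Rai}. Lawrence and Sawin \cite{LS} and Javanpeykar, Kr\"amer, Lehn, and Maculan \cite{JKLM} proved big monodromy theorems for twists by general characters, using the Tannakian groups of Kr\"amer and Weissauer \cite{KW}. Over a finite field, Forey, Fres\'an, and Kowalski \cite{FFK} showed that the Frobenius classes of these twists are equidistributed as the character varies.

For any one cover, Hilbert's irreducibility theorem transfers the generic monodromy to most curves over $K$. It cannot treat infinitely many covers at once, because a countable union of thin sets may contain every rational point. This is a real obstacle: Remark~\ref{rem:nonabelian} shows that no hyperelliptic curve over a number field is generic for all of its finite \'etale covers. We prove that for abelian covers, all but finitely many of the conditions follow from the openness of the image of $\rho_J$.

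\subsection{Main Results}
Fix an embedding $\ol K\subset\CC$, and put $n=g-1$. We first describe the groups that bound the Galois images from above.

\begin{definition}\label{def:prym}
Let $L\in\Pic^0(C_{\ol K})$ have finite order $m$, and let $C_L\to C_{\ol K}$ be the associated cyclic \'etale cover. The \emph{Prym variety} $P_L$ is the isogeny factor of the Jacobian of $C_L$ on which the group algebra of the deck group acts through $E=\QQ(\zeta_m)$. Thus $P_0=J$, and $\dim P_L=n\varphi(m)$ for $m>1$. For $m\ge3$, define a $\QQ$-subgroup $S_L\subset\Sp(H^1(P_L,\QQ))$ as follows.
\begin{itemize}
\item If $C$ is not hyperelliptic, $S_L$ consists of the $E$-linear elements with $E$-determinant $1$.
\item If $C$ is hyperelliptic, then $C_L\to\mathbb P^1$ is a dihedral cover, and $S_L$ is the centralizer of the dihedral group.
\end{itemize}
Over $\CC$, the group $S_L$ is a product of $\varphi(m)/2$ copies of $\SL_{2n}$ in the first case and of $\Sp_{2n}$ in the second. Put $G_L=\mathbb G_m\cdot S_L$.
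\end{definition}

The Jacobian of the abelian cover attached to a finite subgroup $\Lambda\subset\Pic^0(C_{\ol K})$ is isogenous to the product of the $P_L$ over the cyclic subgroups $\langle L\rangle\subset\Lambda$. We write $D_m\to C_{\ol K}$ for the maximal abelian \'etale cover of exponent $m$.

Now let $U\subset\mathbb P^r_K$ be a dense open subscheme, and let $\mc C\to U$ be a smooth proper family of curves of genus $g$. It has \emph{big monodromy} if $\pi_1(U)$ has open image in $\GSp_{2g}(\zh)$. The fundamental group of $D_m$, formed for a geometric fiber, is a normal subgroup of $\pi_1(\mc C)$. Conjugation therefore gives a representation
\[
\rho_m\colon\pi_1(\mc C)\to\GL(H_1(D_m,\zh)).
\]
We call $u\in U(K)$ \emph{generic for abelian covers} if $\rho_m(\pi_1(\mc C_u))$ is open in $\rho_m(\pi_1(\mc C))$ for every $m\ge1$. Write $\Ht$ for the absolute multiplicative height, and $\|u\|$ for the largest absolute value of a conjugate of a coordinate of $u\in\OO_K^r$.

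\begin{theorem}\label{thm:density}
Suppose that $\mc C\to U$ has big monodromy, and let $\mc G\subset U(K)$ be the set of points that are generic for abelian covers. Then as $B\to\infty$,
\[
\frac{|\{u\in\mc G\cap\OO_K^r:\|u\|\le B\}|}{|\{u\in U(K)\cap\OO_K^r:\|u\|\le B\}|}\to1
\quad\text{and}\quad
\frac{|\{u\in\mc G:\Ht(u)\le B\}|}{|\{u\in U(K):\Ht(u)\le B\}|}\to1.
\]
This applies in particular, for every $g\ge2$ and every $K$, to the four standard families $y^2=f(x)$ of \cite{LSTX20}.
\end{theorem}

Theorem~\ref{thm:density} follows from a statement about individual curves.

\begin{theorem}\label{thm:main}
Suppose that $\rho_J$ has open image. Then there is an integer $m_0$ such that the following statements hold for every $L$ of order $m\ge m_0$.
\begin{enumerate}
\item[(a)] The Mumford--Tate group of $P_L$ is $G_L$. Over every sufficiently large number field, the adelic Galois image of $P_L$ is an open subgroup of $G_L(\mathbb A_f)$.
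\item[(b)] The geometric endomorphism algebra of $P_L$ is $\QQ(\zeta_m)$ if $C$ is not hyperelliptic, and is $\mathrm M_2(\QQ(\zeta_m+\zeta_m^{-1}))$ if $C$ is hyperelliptic. Moreover, $\Hom(P_L,P_{L'})=0$ for every torsion point $L'$ with $\langle L'\rangle\ne\langle L\rangle$.
\item[(c)] For every prime $\ell$ and every abelian \'etale cover dominating $C_L$, the $\ell$-adic algebraic monodromy group of its Jacobian contains $S_{L,\QQ_\ell}$, acting trivially on all the other Prym factors.
\end{enumerate}
\end{theorem}

The hypothesis holds for the two explicit curves of \cite{LSTX20}. By \cite{Zar} and \cite{CM}, it also holds for $y^2=f(x)$ whenever $f$ has degree at least $5$ and has symmetric or alternating Galois group.

\begin{corollary}\label{cor:cycles}
In the setting of Theorem~\ref{thm:main}, the Hodge, Tate, and Mumford--Tate conjectures hold for every product of Prym varieties $P_L$ with all $L$ of order at least $m_0$.
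\end{corollary}

\begin{remark}
In this paper ``maximal'' means maximal up to finite index. Unlike the authors of \cite{LSTX20}, we do not compute the index, and we do not bound it as the cover varies. See Conjecture~\ref{conj}.
\end{remark}

The proof of Theorem~\ref{thm:main} takes place at one small prime $p\nmid m$. The obstruction to lifting the Frobenius of $C$ modulo $p^2$ gives an element of the reduction of the Galois Lie algebra, and so do its Frobenius iterates. These elements depend algebraically on $L\in\Pic^0$. We show that they are linearly independent off a divisor of degree $p^{O(1)}$, which is too small to contain the Galois orbit of $L$. The use of this obstruction class goes back to Raynaud \cite{Ray83} and to Dwork and Ogus \cite{DO}. The linear independence rests on a relation between Cartier operators and the Fourier--Mukai transform that is due to Hacon and Patakfalvi \cite{HP} and Baudin \cite{Bau}.

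In Section~\ref{sec:charp} we prove the linear independence, which is Theorem~\ref{thm:charp}. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:cycles}. Section~\ref{sec:density} contains the proof of Theorem~\ref{thm:density}, and Section~\ref{sec:conj} discusses what remains open.

\section{A Difference Module on the Picard Variety}\label{sec:charp}

The only result of this section that is used later is Theorem~\ref{thm:charp}. We set up its statement in Sections~\ref{ss:notation} and~\ref{ss:xi}, and prove it in Section~\ref{ss:proofcharp}.

\subsection{Notation}\label{ss:notation}
In this section $p$ is an odd prime, and $C$ is the special fiber of a smooth proper curve of genus $g\ge2$ over $\ZZ_p$. We extend scalars to $k=\ol\FF_p$ and use the following notation.
\begin{itemize}
\item $F$ is the $k$-linear Frobenius endomorphism of any variety defined over $\FF_p$. On a smooth variety, $\Car\colon F_*\omega\to\omega$ is the Cartier operator, which is Serre dual to $F^*$.
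\item $J$ is the Albanese variety of $C$, and $A=\Pic^0(C)$ is its dual, with principal polarization $\Theta$.
\item $V\colon A\to A$ is the isogeny $L\mapsto F^*L$. It satisfies $VF=p$, and $V^*\Theta$ is numerically equivalent to $p\Theta$.
\item $\mc P$ is the rigidified Poincar\'e bundle on $J\times A$. We have $(F\times1)^*\mc P=(1\times V)^*\mc P$.
\item $d\colon C\times C\to J$ is the map $(x,y)\mapsto x-y$.
\end{itemize}

Put $\mc T=R^2\pr_{A*}(d\times1)^*\mc P$. This sheaf is locally free of rank $n^2$ away from the origin, and its fiber at $L$ is
\[
\mc T(L)=H^1(L)\otimes H^1(L^{-1})=\Hom\bigl(H^0(\omega\otimes L),H^1(L)\bigr).
\]
Pullback by $F$ defines a map $\Phi\colon\mc T\to V^*\mc T$. On fibers it is
\begin{equation}\label{eq:Phi}
\mc T(L)\to\mc T(VL),\qquad u\mapsto F^*\circ u\circ\Car.
\end{equation}
Let $\mc B=F_*\OO_C/\OO_C$, which is also the kernel of the Cartier operator of $C$ and has Euler characteristic $0$. Raynaud proved in \cite[Section 4]{Ray82} that
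\[
\Theta_{\mc B}=\{L\in A:H^0(\mc B\otimes L)\ne0\}
\]
is the support of a divisor algebraically equivalent to $(p-1)\Theta$. Off this divisor $F^*\colon H^1(L)\to H^1(VL)$ is bijective. Hence $\Phi$ is bijective at the generic point of $A$.

If $C$ is not hyperelliptic, put $\mc U=\mc T$ and $N=n^2$. If $C$ has a hyperelliptic involution $\iota$, then $\tau(x,y)=(\iota y,\iota x)$ satisfies $d\tau=d$, so $\tau$ acts on $\mc T$ and commutes with $\Phi$. An isomorphism $\iota^*L^{-1}\simeq L$ identifies $\mc T(L)$ with $H^1(L)^{\otimes2}$, and $\tau$ with the exchange of factors up to sign. In this case let $\mc U\subset\mc T$ be the eigensheaf of $\tau$ with fiber $\Sym^2H^1(L)$ for $L\neq0$, and put $N=n(n+1)/2$. In both cases $\mc U$ has rank $N$.

\subsection{The Obstruction to Lifting Frobenius}\label{ss:xi}
We recall the construction in \cite[proof of Theorem 2.1]{DI}. Choose local lifts $F_i$ of Frobenius modulo $p^2$. The maps $f_i=p^{-1}F_i^*\colon\omega\to F_*\omega$ are local sections of $\Car$. The differences of the lifts give a cocycle $h_{ij}\colon\omega\to F_*\OO_C$ whose exterior derivative is $f_j-f_i$. Let $\kappa\in\Ext^1(\omega,F_*\OO_C)$ be its class. Cup product with $\kappa$ is a map
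\[
\kappa_L\colon H^0(\omega\otimes L)\to H^1(F_*\OO_C\otimes L)=H^1(VL).
\]
Put $\xi(L)=\kappa_L\circ\Car\in\mc T(VL)$. This defines a regular section $\xi$ of $V^*\mc T$ away from the finite set $\ker V$. For $0\le j\le N$ and $X\notin\ker V^{N+1}$, put
\[
\xi_j(X)=\Phi^{N-j}\xi(V^jX)\in\mc T(V^{N+1}X).
\]

For the rest of this section, assume that $\xi$ is a section of $V^*\mc U$. This is vacuous unless $C$ is hyperelliptic, and we verify it for our curves in Lemma~\ref{lem:local}. Define
\[
\Delta_j=(-1)^j\,\xi_0\wedge\dots\wedge\widehat{\xi_j}\wedge\dots\wedge\xi_N,
\qquad\text{so that}\qquad \sum_j\Delta_j\xi_j=0.
\]
Since $g\ge2$, the $\Delta_j$ extend to sections of a line bundle on all of $A$. The Picard bundle with fibers $H^1(L)$ has determinant numerically equivalent to $\Theta$, so $\det\mc U$ has class $2n\Theta$ or $(n+1)\Theta$. The class of the line bundle containing the $\Delta_j$ is therefore $\delta\Theta$, with
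\begin{equation}\label{eq:delta}
\delta\le2np^{N+1}.
\end{equation}

\begin{theorem}\label{thm:charp}
The section $\Delta_N$ is not zero. Let $c_j=\Delta_j/\Delta_N\in k(A)$, and let $\Lambda\subset A(k)$ be a finite subgroup of order prime to $p$ with $V\Lambda\subset\Lambda$. If all the $c_j$ are invariant under translation by $\Lambda$, then $\Lambda=0$. In particular, some $c_j$ is not constant.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:charp}}\label{ss:proofcharp}
Let $\mc K=k(A)$, and let $\mc U_\eta$ be the generic fiber of $\mc U$. The formula $\psi(u)=\Phi^{-1}(V^*u)$ defines an operator on $\mc U_\eta$ that is semilinear over $V^*\colon\mc K\to\mc K$. We will prove two statements.
\begin{enumerate}
\item[(A)] The section $\xi$ is not zero.
\item[(B)] If $p\nmid r$, the only $\psi$-stable $[r]^*\mc K$-subspaces of $\mc U_\eta$ are $0$ and $\mc U_\eta$.
\end{enumerate}

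\begin{proof}[Proof of Theorem~\ref{thm:charp} assuming (A) and (B)]
Put $u=\Phi^{-1}\xi\ne0$, so that $\xi_j=\Phi^{N+1}\psi^ju$. By (B) with $r=1$, the iterates $\psi^ju$ span $\mc U_\eta$. Once an iterate lies in the span of the earlier ones, so do all the later ones. Hence $u,\dots,\psi^{N-1}u$ is a basis, and $\Delta_N\ne0$. We have $\psi^Nu=-\sum_{j<N}c_j\psi^ju$.

The fixed field $\mc K^\Lambda$ is stable under $V^*$, and it contains $[r]^*\mc K$ for $r=|\Lambda|$. If it contains the $c_j$, then the $\mc K^\Lambda$-span of our basis is $\psi$-stable. By (B) it is all of $\mc U_\eta$, so $\mc K^\Lambda=\mc K$.
\end{proof}

\subsubsection{Proving Statement (A)}
The image of $\kappa$ in $\Ext^1(\omega,\mc B)$ is represented by $f_j-f_i$. Up to sign, it is the class of the extension
\[
0\to\mc B\to F_*\omega\to\omega\to0.
\]
Since $\Theta_{\mc B}$ has dimension $g-1>0$, it contains a point $L\notin\ker V$. At this point $H^1(\mc B\otimes L)\ne0$, while $H^1(F_*\omega\otimes L)=H^1(\omega\otimes VL)=0$. So the coboundary $H^0(\omega\otimes L)\to H^1(\mc B\otimes L)$ is not zero. It factors through $\kappa_L$. Thus $\kappa_L\neq0$ at this point, and hence at a general point. Since $\Car\colon H^0(\omega\otimes VL)\to H^0(\omega\otimes L)$ is bijective for general $L$, Statement (A) follows. \qed

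\subsubsection{Proving Statement (B): Passing to a Cover}
Let $\nu\colon T\to C\times C$ be the pullback of $[r]\colon J\to J$ along $d$, and let $f\colon T\to J$ be the other projection. The smooth surface $T$ is defined over $\FF_p$. It is connected, because $\pi_1(C\times C)\to\pi_1(J)$ is onto. In the hyperelliptic case, $\tau$ acts on $T$ over $J$. Define $\mc U_r$, $\Phi$, and $\psi$ as before, with $f$ in place of $d$ and with the same eigenvalue of $\tau$.

We have $([r]\times1)^*\mc P=(1\times[r])^*\mc P$, and $\nu_*\OO_T$ is the sum of the bundles $L\boxtimes L^{-1}$ for $L\in A[r]$. Hence $[r]^*\mc U_r$ is the sum of the translates of $\mc U$ by $A[r]$. In particular $\mc U_r$ has rank $r^{2g}N$, and its operator $\Phi$ is generically bijective.

The trace of the \'etale map $\nu$ commutes with $F^*$. It gives a surjection $[r]^*\mc U_r\to\mc U$, and thus a nonzero $[r]^*$-semilinear map $\mc U_{r,\eta}\to\mc U_\eta$ that commutes with $\psi$. Proposition~\ref{prop:simple} below shows that this map is injective. It is then bijective, because $[\mc K:[r]^*\mc K]=r^{2g}$. So Statement (B) follows from that proposition.

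\subsubsection{Proving Statement (B): The Cartier Operator on $T$}
If $x\ne y$ and $x-y\sim x'-y'$, then either $(x',y')=(x,y)$, or $C$ is hyperelliptic and $(x',y')=\tau(x,y)$. Moreover $d$ is unramified at $(x,y)$ when $x$ and $y$ have distinct canonical images. It follows that $f$ is birational onto its image in the non-hyperelliptic case, and is generically the quotient by $\tau$ in the hyperelliptic case.

Let $\mc M$ be $f_*\omega_T$ in the first case. In the second, let $\mc M$ be the eigensheaf of $\tau$ in $f_*\omega_T$ for the eigenvalue that defines $\mc U$. Then $\mc M$ is torsion-free of rank $1$ on the integral surface $f(T)$.

\begin{lemma}\label{lem:cartier}
For every effective divisor $D$ on $T$, the map
\[
\Car^t\colon f_*F^t_*\omega_T(-D)\to f_*\omega_T
\]
is surjective for all large $t$.
\end{lemma}

\begin{proof}
Let $Z\subset T$ be the preimage of the diagonal. It is a disjoint union of copies of $C$, and these are the only curves contracted by $f$. Since $\OO(-Z)|_Z=\omega_Z$, the divisor $-Z$ is $f$-ample. Put $\omega_i=\omega_T(-iZ)$, so that $\omega_i|_Z=\omega_Z^{i+2}$. Serre vanishing gives $R^1f_*\omega_i=0$ for large $i$. Since $H^1(\omega_Z^{i+2})=0$, descending induction gives the same for all $i\ge0$. Hence $f_*\omega_i/f_*\omega_{i+1}=H^0(\omega_Z^{i+2})$.

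We claim that for all $i\ge0$,
\begin{equation}\label{eq:onto}
\Car\colon f_*F_*\omega_{pi+p-1}\to f_*\omega_i\quad\text{is surjective.}
\end{equation}
The map $F_*\omega_{p-1}\to\omega_T$ is surjective, as one sees in local coordinates. Twisting by $\OO(-iZ)$ and using Serre vanishing proves \eqref{eq:onto} for large $i$. For any $i\geq0$, the residue along $Z$ identifies the induced map on $Z$ with the Cartier operator
\[
H^0(\omega_Z\otimes F^*\omega_Z^{i+1})\to H^0(\omega_Z\otimes\omega_Z^{i+1}).
\]
Its cokernel embeds in $H^1((F_*\OO_Z/\OO_Z)\otimes\omega_Z^{i+1})$, which is a quotient of $H^1(\omega_Z^{p(i+1)})=0$. Thus \eqref{eq:onto} for $i+1$ implies \eqref{eq:onto} for $i$, and the claim follows.

Since $T$ is smooth, $F^t_*\omega_T(-D)\to\omega_T$ is surjective once $p^t$ exceeds the multiplicity of $D$ at every point. Fix such a $t$. Twisting by $\OO(-iZ)$ for large $i$ shows that the image of the map in the lemma contains $f_*\omega_i$. By \eqref{eq:onto}, the image for $t+1$ then contains $f_*\omega_{\lfloor i/p\rfloor}$. Repeating this step reduces $i$ to $0$.
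\end{proof}

\subsubsection{Finishing the Proof of Statement (B)}
Lemma~\ref{lem:cartier} implies that $\mc M$ is a simple Cartier module. The next proposition is the corresponding statement about its Fourier--Mukai transform. It is an instance of the equivalence in \cite{HP,Bau}, and we give a direct proof.

\begin{proposition}\label{prop:simple}
The only $\psi$-stable $\mc K$-subspaces of $\mc U_{r,\eta}$ are $0$ and $\mc U_{r,\eta}$.
\end{proposition}

\begin{proof}
Suppose that $\mc W$ is a nonzero proper $\psi$-stable subspace. Comparing dimensions gives $\Phi\mc W=V^*\mc W$. Write $\mc P_T=(f\times1)^*\mc P$. In the hyperelliptic case, all cohomology groups on $T$ and $T\times A$ below are to be replaced by their eigenspaces for our eigenvalue of $\tau$.

Let $\mc H$ be a line bundle on $A$, defined over $\FF_p$, whose class is a large multiple of $\Theta$ prime to $p$. Let $\mc N=\pr_{J*}(\mc P\otimes\mc H)$, which is a vector bundle on $J$. The two Leray spectral sequences give
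\[
\mathbb H:=H^2(T\times A,\mc P_T\otimes\mc H)=H^0(A,\mc U_r\otimes\mc H)=H^2(T,f^*\mc N).
\]
Let $\mathbb W\subset\mathbb H$ consist of the sections whose generic germ lies in $\mc W\otimes\mc H$. Since $\mc H$ is sufficiently ample, $\mathbb W\ne\mathbb H$, and some $w\in\mathbb W$ has nonzero germ.

We use two facts from \cite{Muk}. First, base change and the projection formula give $F^{t*}\mc N=\pr_{J*}(\mc P\otimes V^t_*\mc H)$. The Fourier--Mukai transform is fully faithful, so
\[
\Hom(F^{t*}\mc N,\mc N)=\Hom(V^t_*\mc H,\mc H).
\]
Second, the isogeny $\phi_{\mc H}\colon A\to J$ pulls $\mc N^\vee$ back to a sum of copies of $\mc H$. It therefore pulls $F^{t*}\mc N^\vee$ back to a sum of copies of $\mc H^{p^t}$. Its degree is prime to $p$, so Serre vanishing shows that for every coherent sheaf $\mc F$ on $J$,
\begin{equation}\label{eq:fample}
\Ext^1(F^{t*}\mc N,\mc F)=0\quad\text{for all large }t.
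\end{equation}

For $\alpha\in\Hom(F^{t*}\mc N,\mc N)$, consider the endomorphism $\alpha\circ F^{t*}$ of $H^2(T,f^*\mc N)$. In terms of $A$ it is the composite
\[
H^0(\mc U_r\otimes\mc H)\xrightarrow{\Phi^t}H^0(V^{t*}\mc U_r\otimes\mc H)=H^0(\mc U_r\otimes V^t_*\mc H)\xrightarrow{1\otimes\alpha}H^0(\mc U_r\otimes\mc H).
\]
Hence it preserves $\mathbb W$. The same description shows that $F^{t*}w\ne0$ for all $t$, because $\Phi$ is generically injective.

Choose a nonzero linear form on $\mathbb H$ that kills $\mathbb W$. By Serre duality it is a nonzero map $\lambda\colon\mc N\to\mc M$. Let $\mc I$ be its image. We have $\langle\lambda\alpha,F^{t*}w\rangle=0$ for every $\alpha$. Applying \eqref{eq:fample} to $\ker\lambda$, we find that for all large $t$,
\begin{equation}\label{eq:killed}
F^{t*}w\ \text{is orthogonal to}\ \Hom(F^{t*}\mc N,\mc I).
\end{equation}

Since $\mc M$ is torsion-free of rank $1$, the annihilator $\mf a\subset\OO_J$ of $\mc M/\mc I$ has $\mf a\OO_T\ne0$. For large $j$ we have $f_*(\mf a^j\omega_T)\subset\mf a f_*\omega_T$, by \cite[3.3.2]{EGA}. Choose an effective divisor $D$ with $\OO(-D)\subset\mf a^j\OO_T$. The projection of $f_*\omega_T(-D)$ to $\mc M$ then lies in $\mc I$. By Lemma~\ref{lem:cartier}, there is a $t_0$ for which $\Car^{t_0}\colon F^{t_0}_*\mc I\to\mc M$ is surjective. Applying \eqref{eq:fample} to its kernel shows that
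\[
\Hom(F^{(t+t_0)*}\mc N,\mc I)=\Hom(F^{t*}\mc N,F^{t_0}_*\mc I)\to\Hom(F^{t*}\mc N,\mc M)
\]
is surjective for large $t$. This map is a restriction of the transpose of $F^{t_0*}$. So \eqref{eq:killed} for $t+t_0$ implies that $F^{t*}w$ is orthogonal to all of $\Hom(F^{t*}\mc N,\mc M)$. By Serre duality $F^{t*}w=0$, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We return to a curve $C$ over a number field $K$, and write the group law of $A=\Pic^0(C)$ additively. Section~\ref{ss:background} collects standard facts. Section~\ref{ss:local} relates the sections $\xi_j$ to the Galois action, and Section~\ref{ss:orbits} applies Theorem~\ref{thm:charp} to Galois orbits of torsion points. We finish in Section~\ref{ss:finish}.

\subsection{Background}\label{ss:background}
We use the following results about an abelian variety $P$ over a number field, with Mumford--Tate group $G$.
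\begin{itemize}
\item The connected $\ell$-adic monodromy group is reductive, and its commutant is $\End(P_{\ol K})\otimes\QQ_\ell$ \cite{Fal}.
\item The $\ell$-adic image is open in the $\QQ_\ell$-points of its Zariski closure, and this closure contains the homotheties \cite{Bog}.
\item The connected monodromy group is contained in $G_{\QQ_\ell}$, and this remains true over finitely generated fields \cite{Del}.
\item If the connected monodromy group equals $G_{\QQ_\ell}$ for one $\ell$, it does so for all $\ell$ \cite[Theorem 4.3]{LP}. If in addition the Hodge cocharacter lifts along no nontrivial isogeny of connected $\QQ$-groups $G'\to G$, then over a sufficiently large number field the adelic image is open in $G(\mathbb A_f)$ \cite[Theorem A]{CM}.
\end{itemize}

The direct image of $\OO_{D_m}$ on $C_{\ol K}$ is $\bigoplus_{L\in A[m]}L$, and the deck group acts on the summands by distinct characters. After choosing an embedding $\ol K\subset\CC_\ell$, we get a corresponding decomposition
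\[
H^1(D_m,\QQ_\ell)\otimes\CC_\ell=\bigoplus_{L\in A[m]}H_L .
\]
The arithmetic fundamental group $\pi_1(C)$ acts $\CC_\ell$-linearly on this space. Let $\mf g$ be the Lie algebra over $\CC_\ell$ of the Zariski closure of its image. It is the monodromy Lie algebra of the Jacobian of $D_m$. It commutes with all automorphisms of $D_m$, and it preserves the cup product up to a multiplier character. In particular, $H_{-L}$ is dual to $H_L$ up to this character.

Let $L\ne0$. Then $H_L$ has dimension $2n$ and Hodge numbers $(n,n)$. If $C$ is not hyperelliptic, put $\mf s_L=\mf{sl}(H_L)$. If $C$ is hyperelliptic, then $\iota$ lifts to an involution $\tilde\iota$ of $D_m$ that inverts the deck group. The form $\langle a,\tilde\iota^*b\rangle$ on $H_L$ is nondegenerate and alternating, and we put $\mf s_L=\mf{sp}(H_L)$.

When $L$ has order at least $3$, the Hodge numbers and the automorphisms of the cover show that the Mumford--Tate group of $P_L$ is contained in $G_L$. When $L$ has order $2$, the cup product is nondegenerate on $H_L$. In all cases, $\mf g$ acts on $H_L$ through $\CC_\ell\oplus\mf s_L$, and the scalar component is half the multiplier.

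The group $\pi_1(C)$ permutes the spaces $H_L$. The resulting action of $G_K$ on the indices $L$ is the usual one divided by the cyclotomic character. We use the word \emph{conjugate} for this action. Since $\pi_1(C)$ normalizes $\mf g$, both the surjectivity of $\mf g\to\mf s_L$ and the relation $H_L\simeq H_{L'}$ are invariant under conjugation. Put
\[
I=[\Sp_{2g}(\zh):\rho_J(G_K)\cap\Sp_{2g}(\zh)]<\infty .
\]

\subsection{From Frobenius to the Galois Lie Algebra}\label{ss:local}

\begin{definition}\label{def:admissible}
A prime $p>4g^2$ is \emph{admissible} if there is an embedding $K\subset\QQ_p$ for which $C$ has good reduction, and for which the reduction is hyperelliptic only if $C$ is.
\end{definition}

Let $p\nmid m$ be admissible. Take $\ell=p$, and extend $K\subset\QQ_p$ to $\ol K\subset\CC_p$. The Hodge--Tate decomposition comes from a cocharacter of the monodromy group, so it gives a grading $\mf g=\mf g^{-1}\oplus\mf g^0\oplus\mf g^1$ by an element of $\mf g$. The degree $-1$ part of $\mf s_L$ has dimension $N$.

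We apply the notation of Section~\ref{sec:charp} to the reduction of $C$. Reduction identifies $A[m](\ol K)$ with $A[m](k)$, on which $V$ acts bijectively. For $L\in A[m]$, put $x(L)=V^{-N-1}L$.

\begin{lemma}\label{lem:local}
The section $\xi$ lies in $V^*\mc U$. For nonzero $L_1,\dots,L_t\in A[m]$, the dimension of the image of $\mf g^{-1}$ in $\bigoplus_i\End(H_{L_i})$ is at least the rank of the $N+1$ vectors
\[
\bigl(\xi_j(x(L_1)),\dots,\xi_j(x(L_t))\bigr),\qquad0\le j\le N.
\]
\end{lemma}

\begin{proof}
By the Weil bound and Hensel's lemma, $C$ has a point over a finite extension of $K$ inside $\QQ_p$. Use it to embed $C$ in $J$, and pull back $[m]$. This gives a smooth proper model $\mc D$ of $D_m$ over $\ZZ_p$.

Let $M=H^1_{\mathrm{dR}}(\mc D/\ZZ_p)$, with its Hodge filtration and crystalline Frobenius $\phi$. The representation $H^1(D_m,\QQ_p)$ of $G_{\QQ_p}$ is crystalline, with filtered $\phi$-module $M[1/p]$ \cite{Fon}. The $\QQ_p$-form of $\mf g$ is a subrepresentation of $\End H^1(D_m,\QQ_p)$. It corresponds to a weakly admissible subobject $\mf h\subset\End(M)[1/p]$, and the Hodge--Tate decomposition identifies $\mf g$ with $\gr\mf h\otimes\CC_p$. In particular, $\gr^0\mf h$ contains the projector $\mu$ of $\gr M$ onto $\gr^1M$. Put $\mf h_0=\mf h\cap\End(M)$, with the induced filtration.

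We recall the standard argument that $\mf h_0$ is strongly divisible in the sense of \cite{FL}. The maps $\phi_i=p^{-i}\phi$ on $\Fil^iM$ induce an isomorphism $\bar\phi\colon\gr M/p\to M/p$. The analogous isomorphism for $\End(M)$ is $z\mapsto\bar\phi z\bar\phi^{-1}$. The maps $p^{-i}\phi$ carry $\Fil^i\mf h_0$ into $\mf h_0$. After a splitting of the filtration they define an endomorphism of $\mf h_0$, whose determinant is a unit because the Hodge and Newton numbers of $\mf h$ agree. So they induce an isomorphism $\gr\mf h_0/p\to\mf h_0/p$. Since $\mf h_0$ is saturated in $\End(M)$, it follows that $\gr\mf h_0$ is saturated in $\gr\End(M)$. Thus $\mu\in\gr^0\mf h_0$.

Put $\mf u=\gr^{-1}\mf h_0\otimes k$. This is the image of $\mf h_0\otimes k$ under the natural map
\[
\pr\colon\End(M\otimes k)\to\Hom\bigl(H^0(\mc D_k,\omega),H^1(\mc D_k,\OO)\bigr).
\]
By the previous paragraph, $\mf u$ contains $\pr(\bar\phi\mu\bar\phi^{-1})$ and is stable under $z\mapsto\pr(\bar\phi z\bar\phi^{-1})$.

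We compute these two expressions. The map $\bar\phi$ is the isomorphism of Deligne and Illusie \cite{DI}. Its component $\phi_0$ induces $F^*$ on $H^1(\OO)$, and $\phi_1(\eta)$ is represented by the cocycle $(f_i(\eta),h_{ij}(\eta))$. Therefore, for a regular differential $\eta$, the $\gr^1$-component of $\bar\phi^{-1}\eta$ is $\Car\eta$. It follows that
\[
\pr(\bar\phi\mu\bar\phi^{-1})=\pm\,\kappa\circ\Car,\qquad
\pr(\bar\phi z\bar\phi^{-1})=F^*\circ z\circ\Car\quad(z\in\mf u).
\]
Here the class $\kappa$ of $\mc D$ is the pullback of that of $C$, because Frobenius lifts extend uniquely along \'etale maps.

The deck group acts over the Witt ring $W(k)$, has order prime to $p$, and commutes with $\mf h$. Hence $\mf u\subset\bigoplus_{L\in A[m]}\mc T(L)$. By \eqref{eq:Phi}, $\mf u$ is stable under $\Phi$, and it contains an element whose component at $VL$ is $\xi(L)$ for every $L\ne0$. Applying $\Phi^{N-j}$ gives an element of $\mf u$ whose component at $L$ is $\xi_j(x(L))$. The decomposition by characters is defined over $W(k)$, and the rank of a map of free $W(k)$-modules is at least the rank of its reduction. This proves the inequality.

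Finally, suppose that $C$ is hyperelliptic. Then $\tilde\iota$ is defined over $W(k)$, and $\gr^{-1}\mf h_0$ lies in the symplectic Lie algebra of the form $\langle a,\tilde\iota^*b\rangle$. So the components of $\mf u$ are symmetric, and $\xi(L)\in\mc U(VL)$ for all nonzero $L\in A[m]$. As $m$ varies over the integers prime to $p$, these points are Zariski dense.
\end{proof}

\subsection{Galois Orbits of Torsion Points}\label{ss:orbits}
Put $\gamma=3^{g-1}g!$.

\begin{lemma}\label{lem:count}
Let $p\nmid m$. A nonzero section of a line bundle on $A_k$ of numerical class $e\Theta$ vanishes on at most $\gamma e\,m^{2g-2}$ points of any coset of $A[m]$.
\end{lemma}

\begin{proof}
After a translation, the coset is $A[m]$. Let $Z$ be the zero divisor. Since $3\Theta$ is very ample, we may choose $g-1$ members of $|3\Theta|$ through the origin whose intersection with $[m](Z)$ is finite. Their preimages under $[m]$ contain $A[m]$ and meet $Z$ in a finite set. The intersection number is $(3m^2)^{g-1}e\,g!$.
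\end{proof}

\begin{proposition}\label{prop:orbit}
Let $p\nmid m$ be admissible, let $\delta$ be as in \eqref{eq:delta}, and suppose that
\begin{equation}\label{eq:large}
m>16(\gamma\delta I)^2 .
\end{equation}
Let $L$ have order $m$, and take $\ell=p$.
\begin{enumerate}
\item[(i)] The image of $\mf g$ in $\End(H_L)$ contains $\mf s_L$.
\item[(ii)] If $L'$ has order $m$ or $m/2$, and $H_L\simeq H_{L'}$ as $\mf g$-modules, then $L'=\pm L$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Sp_{2g}(\ZZ/m\ZZ)$ is transitive on points of order $m$, so $L$ has at least $m^{2g}/2I$ conjugates. By Theorem~\ref{thm:charp} and Lemma~\ref{lem:count}, the proportion of them at which $\Delta_N\circ x$ vanishes is at most $2\gamma\delta I/m^2$. For $L'$ the proportion is at most $8\gamma\delta I/m^2$. After replacing $L$, or the pair $(L,L')$, by a conjugate, we may assume that $\Delta_N$ does not vanish at $x(L)$ or at $x(L')$.

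For (i), Lemma~\ref{lem:local} shows that the image of $\mf g^{-1}$ has dimension $N$. Since $\mf g$ is reductive and the grading is inner, the image of $\mf g^1$ has the same dimension. These images are thus the full parts of $\mf s_L$ in degrees $-1$ and $1$, and they generate $\mf s_L$.

We prove (ii) in three steps.

\emph{Step 1: Equations for the pair.}
Let $(L_1,L_2)$ be conjugate to $(L,L')$ or to $(L,-L')$. The action of an element of $\mf g^{-1}$ on $H_{L_1}$ determines its action on $H_{L_2}$. So the image of $\mf g^{-1}$ in $\End(H_{L_1})\oplus\End(H_{L_2})$ has dimension at most $N$. By Lemma~\ref{lem:local}, the vectors $\xi_j(x(L_1))$ and the vectors $\xi_j(x(L_2))$ satisfy a common nontrivial linear relation. Each of the tuples $(\Delta_j(x(L_i)))_j$ is a multiple, possibly zero, of this relation. Hence for every $j$,
\begin{equation}\label{eq:pair}
\Delta_j(x(L_1))\,\Delta_N(x(L_2))=\Delta_N(x(L_1))\,\Delta_j(x(L_2)).
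\end{equation}

\emph{Step 2: $L'$ differs from a multiple of $L$ by a point of small order.}
Write $L'=aL+R$, where $R$ lies in a complement of $\langle L\rangle$ in $A[m]$, and let $r$ be the order of $R$. By Witt's theorem, the symplectic group is transitive on pairs of vectors that extend to a basis and have a given pairing. So the stabilizer of $L$ in $\Sp_{2g}(\ZZ/m\ZZ)$ moves $R$ through at least
\[
r^{2g-1}\prod_{q\mid r}(1-q^{2-2g})\ge r^{2g-1}/2
\]
points of $A[r]$, where $q$ runs over primes. Thus there are at least $r^{2g-1}/2I$ conjugate pairs $(L,L_2)$ with $L_2\in aL+A[r]$.

Choose $j$ such that $c_j$ is not constant. With $L_1=L$ fixed, \eqref{eq:pair} says that a nonzero section of class $\delta\Theta$ vanishes at $x(L_2)$. Lemma~\ref{lem:count} now gives
\begin{equation}\label{eq:r}
r\le2\gamma\delta I .
\end{equation}

\emph{Step 3: A translation that fixes the $c_j$.}
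By the pigeonhole principle there are integers $s,s'$ with
\[
1\le s\le\sqrt m,\qquad|s'|\le\sqrt m,\qquad s'\equiv as\pmod m.
\]
The orbit of $(L,R)$ under $\Sp_{2g}(\ZZ/m\ZZ)$ has at least $m^{2g}r^{2g-1}/4$ elements, and the orbit of $R$ has at most $r^{2g}$. So the orbit of $L$ under the stabilizer of $R$ in $\rho_J(G_K)\cap\Sp_{2g}(\zh)$ has density at least $1/(4rI)$ in $A[m]$.

This stabilizer permutes the cosets of $sA[m]$. The orbit therefore has the same density in every coset that it meets, and that density is at least $1/(4rI)$. An element that fixes $R$ and sends $L$ to $L+sY$ sends $L'$ to $L'+s'Y$. Hence the pair
\[
(L+sY,\ L'+s'Y)
\]
is conjugate to $(L,L')$ for at least $m^{2g}/(4rI)$ points $Y\in A[m]$. Applying an element of $G_K$, we see that the same holds with $(L,L')$ replaced by any conjugate pair $(L_1,L_2)$.

For such a pair put $X_i=x(L_i)$, and consider for each $j$ the section
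\[
Y\mapsto\Delta_j(X_1+sY)\Delta_N(X_2+s'Y)-\Delta_N(X_1+sY)\Delta_j(X_2+s'Y).
\]
Its class is $\delta(s^2+s'^2)\Theta$, with $s^2+s'^2\le2m$. By \eqref{eq:pair} it vanishes on at least $m^{2g}/(4rI)$ points of $A[m]$. If it were nonzero, Lemma~\ref{lem:count} and \eqref{eq:r} would give $m\le8\gamma\delta rI\le16(\gamma\delta I)^2$. So it vanishes identically.

Take $(L_1,L_2)=(L,L')$ and $c_j$ nonconstant. Then $c_j(X_1+sY)=c_j(X_2+s'Y)$ as functions of $Y$. This forces $s'\ne0$, and comparing the classes of the polar divisors gives $s'^2=s^2$. Since Step 1 applies equally to $(L,-L')$, we may replace $(L',s')$ by $(-L',-s')$ and assume that $s'=s$.

The vanishing of the sections above now says that every $c_j$ is invariant under translation by $x(L_2-L_1)$, for every conjugate $(L_1,L_2)$ of $(L,L')$. The points $L_2-L_1$ generate a Galois-stable subgroup of $A[m]$. Its reduction is stable under Frobenius, and hence under $V$ and $x$. By Theorem~\ref{thm:charp} this subgroup is zero, so $L'=L$.
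\end{proof}

\subsection{Finishing the Proof}\label{ss:finish}
All but finitely many primes that split completely in $K$ are admissible. So there is a $y_0$ such that
\begin{equation}\label{eq:y0}
\sum_{p\le y,\ p\ \text{admissible}}\log p>\sqrt y\qquad\text{for all }y\ge y_0 .
\end{equation}
We prove Theorem~\ref{thm:main} with a constant $m_0$ that depends only on $g$, $I$, and $y_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:y0}, for every $m$ there is an admissible prime $p\nmid m$ with $p\le\max(y_0,\log^2m)$. By \eqref{eq:delta}, this prime satisfies \eqref{eq:large} once $m\ge m_1$, where $m_1>6$ depends only on $g$, $I$, and $y_0$.

Let $L$ have order $m\ge m_1$, and take $\ell=p$. For each unit $b$ modulo $m$, Proposition~\ref{prop:orbit}(i) shows that exactly one simple ideal of $\mf g$ acts nontrivially on $H_{bL}$, and that it maps isomorphically onto $\mf s_{bL}$. Suppose that this ideal also acts nontrivially on some $H_{L'}$ with $L'\ne0$. A nontrivial representation of $\mf{sl}_{2n}$ or $\mf{sp}_{2n}$ of dimension $2n$ is the standard one or its dual. So the other simple ideals act trivially on $H_{L'}$, and the center acts on it by half the multiplier. Hence
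\begin{equation}\label{eq:iso}
H_{L'}\simeq H_{bL}\quad\text{or}\quad H_{L'}\simeq H_{-bL}\quad\text{as $\mf g$-modules.}
\end{equation}

By Proposition~\ref{prop:orbit}(ii), the ideals attached to the $\varphi(m)/2$ classes $\pm b$ are therefore distinct. Since the monodromy group contains the homotheties, the connected $p$-adic monodromy group of $P_L$ has the same dimension as $G_L$. So it equals $G_{L,\QQ_p}$, and the Mumford--Tate group equals $G_L$.

The group $S_L$ is simply connected. The multiplier identifies $G_L/S_L$ with $\mathbb G_m$, and it sends the Hodge cocharacter to a generator. Thus the Hodge cocharacter generates $\pi_1(G_L)$, and it lifts along no nontrivial isogeny. The results quoted in Section~\ref{ss:background} now give (a) for all $m\ge m_1$. Taking the commutant of $G_L$ gives the first assertion of (b).

Choose $m_0$ such that $\varphi(m)\ge2m_1$ for all $m\ge m_0$. Suppose that $m\ge m_0$ and $\Hom(P_L,P_{L'})\ne0$, and let $m'$ be the order of $L'$. The simple factor of $P_L$ has dimension at least $n\varphi(m)/2$, so $m'\ge m_1$. By what we have just proved, the centers of the endomorphism algebras of $P_L$ and $P_{L'}$ are the cyclotomic fields of levels $m$ and $m'$, or their real subfields. These centers are isomorphic, so comparing conductors shows that $m'\in\{m/2,m,2m\}$.

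A nonzero homomorphism gives an isomorphism $H_{bL}\simeq H_{b'L'}$ for some units $b,b'$, at any prime $\ell$. Proposition~\ref{prop:orbit}(ii), applied with the larger of $m$ and $m'$, shows that $\langle L\rangle=\langle L'\rangle$. This proves (b).

For (c), let $\ell$ be arbitrary, and form $\mf g$ for a cover $D_{m'}$ that dominates the given one. By (a), the spaces $H_{\pm bL}$ again determine $\varphi(m)/2$ distinct simple ideals of $\mf g$. If one of them acted nontrivially on a space $H_{L'}$ with $L'\ne0$ and $\langle L'\rangle\ne\langle L\rangle$, then \eqref{eq:iso} would hold. By Faltings's theorem this contradicts (b). Nor can such an ideal act nontrivially on $H_0$, because $\mf g$ acts on $H_0$ through all of $\mf{gsp}_{2g}$, and $\mf{sp}_{2g}$ is isomorphic to neither $\mf{sl}_{2n}$ nor $\mf{sp}_{2n}$. The sum of these ideals is the required copy of the Lie algebra of $S_L$.
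\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
By Theorem~\ref{thm:main}, the Mumford--Tate group and all the connected $\ell$-adic monodromy groups of the product are given by $\mathbb G_m\cdot\prod S_L$, with one factor for each subgroup $\langle L\rangle$ that occurs. It remains to show that the invariants of $\prod S_L$ in cohomology are algebraic.

By classical invariant theory, the invariants of $\Sp_{2n}$ are generated by those of degree $2$, which are divisor classes. For $\SL_{2n}$ one needs the determinants as well. These are spanned by the pullbacks of the Weil classes in $\bigwedge^{2n}_EH^1(P_L,\QQ)$ under homomorphisms to $P_L$. The Weil classes of these Prym varieties are algebraic by a theorem of Schoen \cite{Sch}; see also \cite{PZ}.
\end{proof}

\section{Proof of Theorem~\ref{thm:density}}\label{sec:density}

In this section, ``density'' refers to either of the two counts in Theorem~\ref{thm:density}. Thin sets have density $0$ \cite[Chapter 13]{Ser}. We may therefore shrink $U$ so that either all fibers are hyperelliptic or none are. By \cite[Theorem 1.1]{LSTX19}, the Galois image of the Jacobian of $\mc C_u$ has bounded index in the generic image for $u$ in a set of density $1$. So $I$ is bounded on that set. We next control $y_0$.

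\begin{lemma}\label{lem:sieve}
The upper density of the set of $u$ for which $\mc C_u$ fails \eqref{eq:y0} tends to $0$ as $y_0\to\infty$.
\end{lemma}

\begin{proof}
For each prime $p$ that splits completely in $K$, choose a place $v_p$ above it. There is an $\epsilon>0$ such that the sum of $\log p$ over these primes up to $y$ is at least $\epsilon y$ for large $y$.

Spread the family out. This gives a nonzero form $Q$ over $\OO_K$ with the following property, for all but finitely many split $p$: if $z\in\OO_K^{r+1}$ represents $u$ and $v_p\nmid Q(z)$, then $p$ is admissible for $\mc C_u$. Each point counted up to $B$ has a representative $z$ with $\|z\|\ll B$, and we discard those with $Q(z)=0$. Put
\[
b_u(y)=\sum_{p\le y,\ v_p\mid Q(z)}\log p .
\]
Taking the norm of $Q(z)$ shows that $b_u(y)\ll\log B$ for all $y$.

For $p\ll\log B$, the proportion of points with $v_p\mid Q(z)$ is $O(1/p)$. This follows by counting lattice points in residue classes, together with Schanuel's asymptotic in the case of $\Ht$. So $b_u(y)$ has mean $O(\log y)$ for $y\ll\log B$. By Markov's inequality, the proportion of $u$ for which $b_u(2^i)>\epsilon2^i/4$ for some $2^i\ge y_0$ is $O(y_0^{-1}\log y_0)$. For every other $u$ we have $b_u(y)\le\epsilon y/2$ for all $y\ge y_0$. This implies \eqref{eq:y0} when $y_0$ is large.
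\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $\varepsilon>0$. By Lemma~\ref{lem:sieve} and Section~\ref{ss:finish}, there is a single $m_0$ for which the conclusions of Theorem~\ref{thm:main} hold for all $u$ in a set of lower density at least $1-\varepsilon$.

Fix a prime $\ell$, and consider the $\ell$-adic component of $\rho_{m_0!}$. The geometric fundamental group of a fiber has finite image. Dividing by this image gives a homomorphism from $\pi_1(U)$ onto an $\ell$-adic Lie group. By Serre's form of Hilbert irreducibility \cite[Section 10.6]{Ser}, its restriction to the decomposition group at $u$ is surjective for $u$ outside a thin set. We remove this thin set.

Let $u$ be one of the remaining points, and let $m\ge1$. Write the Jacobian of $D_m$, up to isogeny, as $P'\times P''$. Here $P'$ is the product of the Prym factors of order less than $m_0$, including $J$, and $P''$ is the product of the others. Let $\mf g_u\subset\mf g_\eta$ be the $\ell$-adic monodromy Lie algebras of $P'\times P''$ at $u$ and at the generic point.

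Since $P'$ is a factor of the Jacobian of $D_{m_0!}$, the two Lie algebras have the same image on $P'$. An element of $\mf g_\eta$ that acts trivially on $P'$ has multiplier $0$. It therefore lies in the Lie algebra of $\prod S_L$, where the product runs over the factors of $P''$. By Theorem~\ref{thm:main}(c), it lies in $\mf g_u$. Hence $\mf g_u=\mf g_\eta$, and the $\ell$-adic image at $u$ is open in the generic one.

Finally, $\rho_m$ is the adelic representation of an abelian scheme over $\mc C$, namely the family of Jacobians of the pointed covers $D_m$. Cadoret \cite{Cad} proved that if a closed fiber of an abelian scheme has $\ell$-adic image open in the generic one for a single $\ell$, then the same is true of its adelic image. Applying this to a closed point of $\mc C_u$ shows that $\rho_m(\pi_1(\mc C_u))$ is open in $\rho_m(\pi_1(\mc C))$. Since $m$ was arbitrary, $u\in\mc G$. Thus $\mc G$ has lower density at least $1-\varepsilon$ for every $\varepsilon>0$.
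\end{proof}

\section{Conjecture Regarding the Index, and Nonabelian Covers}\label{sec:conj}

Our argument uses one prime for each cover, and it reaches the other primes through theorems that give no uniform control of the index. We expect the following analogue of Serre's uniformity question to have a positive answer.

\begin{conjecture}\label{conj}
Suppose that $\rho_J$ has open image. Then for all but finitely many torsion points $L$, and for every prime $\ell$ not dividing the order of $L$, the image of the stabilizer of $L$ in $\pi_1(C)$ contains every element of $S_L(\QQ_\ell)$ that preserves the lattice $H^1(P_L,\QQ_\ell)\cap H^1(C_L,\ZZ_\ell)$.
\end{conjecture}

We end with two remarks on the scope of the main theorems.

\begin{remark}\label{rem:nonabelian}
Theorem~\ref{thm:density} fails for every $u$ if one allows all finite \'etale covers in a hyperelliptic family with big monodromy. By a construction of Bogomolov and Tschinkel \cite{BT} (see also \cite{Poo}), the geometric generic fiber $\mc C_{\bar\eta}$ has an \'etale cover that dominates the curve $y^2=x^6-1$. By a theorem of Buonerba \cite{Buo}, that curve has an \'etale cover dominating $\mc C_u$. So some \'etale cover of $\mc C_{\bar\eta}$ has the Jacobians of both $\mc C_{\bar\eta}$ and $\mc C_u$ as isogeny factors of its Jacobian. There is no nonzero homomorphism between these two factors, but they become isomorphic on specializing to $u$. By Faltings's theorem, the monodromy group of this cover drops in dimension at $u$. We do not know whether Theorem~\ref{thm:density} holds for nilpotent covers.
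\end{remark}

\begin{remark}
The openness of the image of $\rho_J$ is not used in Section~\ref{sec:charp} or in Lemmas~\ref{lem:local} and~\ref{lem:count}. For an arbitrary curve of genus $g\ge2$ over a number field and an admissible prime $p\nmid m$, these results show that the $p$-adic monodromy on $H_L$ contains $\mf s_L$ for all but at most $2n\gamma p^{N+1}m^{2g-2}$ of the nonzero points $L\in A[m]$.
\end{remark}

\end{document}
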